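# The $U(1)_A$ Anomaly, Conformal Symmetry and the $g_1^\gamma$ Sum Rule at Order $\alpha\alpha_s^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomaly-induced screening of the flavour singlet axial charge is calculated for a highly virtual photon. At a fixed point of QCD, this charge is determined exactly by the singlet Ellis–Jaffe coefficient, the anomalous dimension of the axial current and the topological susceptibility. This extends the Crewther relation to a non-conserved current. The terms with the highest power of $n_f$ in the singlet sum rules for $g_1^\gamma$ and $g_1^p$ are then found to all orders in $\alpha_s$. Together, these results fix the four-loop photon matrix element of the singlet current and give the complete first moment of $g_1^\gamma$ at order $\alpha\alpha_s^3$, one order beyond previous work. Each method separately reproduces the known three-loop matrix element.

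## 1. Introduction

The $U(1)_A$ anomaly suppresses the flavour singlet part of the first moment of a polarised structure function relative to its OZI value. Shore's review [1] develops this idea for two targets. For the proton, the suppression is attributed to the slope of the topological susceptibility [2], using an OZI assumption for a nucleon coupling. For a photon of large virtuality, it can be calculated from first principles [3].

The photon sum rule is given in ref. [1] to order $\alpha\alpha_s$. Sasaki, Ueda and Uematsu [4] obtained the $\alpha\alpha_s^2$ term, and to our knowledge this remains the best result. The Wilson coefficients and anomalous dimension for the next order have long been available [5]. The missing ingredient is the four-loop photon matrix element of the singlet current. Here we derive it without evaluating any four-loop diagram.

Section 2 collects the definitions and the published input. In section 3 we derive an exact fixed-point relation for the matrix element, eq. (3.7), which determines it at four loops up to one multiple of $\beta_0$. In section 4 we calculate the leading large-$n_f$ terms to all orders. This supplies the remaining constant and also gives new terms in the sum rule for $g_1^p$. The four-loop result is eq. (5.1).

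The closest earlier work is the Crewther relation for conserved currents [6] and its extension to a running coupling [7, 8]. Kataev [9] considered a singlet version in the conformal limit where the three-point function keeps its one-loop form. We retain the anomalous dimension, which is responsible for the screening. The related four-loop gluon matrix element was used in ref. [10] to extract renormalisation constants.

Our one structural input is that massless QCD is conformally invariant, order by order, at a zero of its $\beta$ function. The same property underlies the non-singlet relation [8]. We work at leading twist, and do not revise the non-perturbative estimate of the proton's axial charge.

## 2. The singlet current and the sum rules

### 2.1 Renormalisation group

Let $a=\alpha_s/4\pi$ in the $\overline{\rm MS}$ scheme, with $\beta(a)=da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$ and $\beta_0=\frac{11}{3}C_A-\frac23n_f$. The singlet current $J_\mu=\sum_q\bar q\gamma_\mu\gamma_5q$ is renormalised so that the anomaly keeps its one-loop form [11]:

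$$\partial^\mu J_\mu=2n_f\,\mathcal Q,\qquad \frac{dJ_\mu}{d\ln\mu^2}=-\eta(a)J_\mu .\tag{2.1}$$

Here $\mathcal Q$ is the topological charge density. The electromagnetic current $V_\mu$ has charge matrix $e$, which we take to be traceless until section 5.

We need three kinds of function. Each is normalised to 1 at lowest order and evaluated with $\mu^2$ equal to its own spacelike momentum scale.

- $C_S(a)$ and $C_{NS}(a)$ are the coefficients of the singlet and non-singlet axial currents in the operator product of two currents $V$.
- $D_S(a)=-(12\pi^2/N_cn_f)\,P^2d\Pi_T/dP^2$ is the Adler function of the transverse part of $\langle J_\mu J_\nu\rangle$. Its non-singlet analogue is $D_{NS}=1+3C_Fa+\dots$
- $M(a)$ is the forward matrix element of $J_\mu$ between off-shell photons. Its non-singlet analogue is exactly 1 by the Adler–Bardeen theorem.

Define

$$c=\frac{C_S}{C_{NS}},\qquad d=\frac{D_S}{D_{NS}},\qquad E(a)=\exp\Big[-\int_0^a\frac{\eta}{\beta}\,da'\Big],\qquad \hat c=cE,\qquad \hat M=\frac ME .$$

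For probe and target virtualities $Q^2\gg K^2\gg\Lambda^2$, the sum rule is [3, 4]

$$\int_0^1dx\,g_1^\gamma=\frac{N_c\alpha}{\pi}\,C_{NS}(a_Q)\Big[\sum_qe_q^4+\frac1{n_f}\Big(\sum_qe_q^2\Big)^2(s-1)\Big],\qquad s=\hat c(a_Q)\hat M(a_K).\tag{2.2}$$

We use the overall sign of ref. [1], which is opposite to that of ref. [4]. The screening factor $s$ equals 1 in the OZI limit. The same function $\hat C_S=C_{NS}\hat c$ multiplies the RG-invariant singlet charge in the sum rule for $g_1^p$.

### 2.2 Perturbative input

Write

$$\eta=C_Fn_f\sum_{n\ge2}\eta_na^n,\qquad c=1+C_Fn_f\sum_{n\ge2}c_na^n ,$$

and expand $d$ and $M$ like $c$, with coefficients $d_n$ and $m_n$. The second-order coefficients are independent of $n_f$, and the third-order ones are linear in it.

Eqs. (12), (14) and (18) of ref. [5], with the finite renormalisation constant $Z_5^S$ of ref. [10] and $C_{NS}$ from ref. [12], give

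$$\begin{aligned}
\eta_2&=6,\qquad \eta_3=\tfrac{142}{3}C_A-18C_F-\tfrac43n_f,\\
\eta_4&=\tfrac{1607}{6}C_A^2-\tfrac{461}{2}C_AC_F+63C_F^2+n_f\big[(\tfrac{82}{3}-144\zeta_3)C_A+(144\zeta_3-107)C_F\big]-\tfrac{26}{3}n_f^2,\\
c_2&=\tfrac13+8\zeta_3,\\
c_3&=\big(\tfrac{6757}{54}+\tfrac{16}{9}\zeta_3+\tfrac{80}{3}\zeta_5\big)C_A+\big(\tfrac{79}{6}+104\zeta_3-160\zeta_5\big)C_F-\big(\tfrac{659}{27}+\tfrac{64}{9}\zeta_3\big)n_f .
\end{aligned}\tag{2.3}$$

The singlet correlator was calculated for the $Z$ width [13]. We take the massless terms of eq. (18) of the first paper there. Their $\pi^2$ terms cancel on passing to the Adler function, leaving

$$D_S'=D_{NS}+C_Fn_f\Big\{-34a^2+\Big[\big(68\zeta_3-\tfrac{16231}{27}\big)C_A+(48\zeta_3-53)C_F+\tfrac{1846}{27}n_f\Big]a^3\Big\}.$$

The prime indicates that this current carries the non-singlet finite renormalisation. Thus $D_S=(Z_5^S/Z_5^{NS})^2D_S'$, where [10, 12]

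$$\frac{Z_5^S}{Z_5^{NS}}=1+C_Fn_f\Big\{\tfrac32a^2+\Big[\big(26\zeta_3-\tfrac{163}{27}\big)C_A+\big(\tfrac{35}{2}-24\zeta_3\big)C_F+\tfrac{88}{27}n_f\Big]a^3\Big\}.$$

It follows that

$$d_2=-31,\qquad d_3=\big(120\zeta_3-\tfrac{5519}{9}\big)C_A+84C_F+\tfrac{674}{9}n_f .\tag{2.4}$$

The scheme conversion can be checked at $n_f=5$. Put $\bar\alpha=\alpha_s/\pi$. With all scales at the top pole mass and the $\pi^2$ term omitted, the physical singlet correction to the axial width is $-\frac{37}{12}\bar\alpha^2+(\zeta_3-\frac{5075}{216})\bar\alpha^3$ [13]. The top decoupling coefficient in the scheme (2.1) is $C_w=4a^2+(208\zeta_3-\frac{6722}{27})a^3$ [14]. Adding $2C_wD_{NS}$ removes the top quark and gives

$$-\tfrac{31}{12}\bar\alpha^2+\big(\tfrac{15}{2}\zeta_3-\tfrac{13295}{432}\big)\bar\alpha^3 .$$

This equals $D_{NS}(d-1)/n_f$ as calculated from eq. (2.4).

## 3. A Crewther relation for the anomalous current

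### 3.1 The AVV function at zero momentum

At a conformal fixed point, $V_\mu$ is a primary operator of dimension 3 and $J_\mu$ is a primary of dimension $\Delta=3+2\eta$. We take $0<\eta<\frac12$, work in Euclidean space and set $\mu=1$. With $I_{\mu\nu}(x)=\delta_{\mu\nu}-2x_\mu x_\nu/x^2$, define $\lambda$ and $N$ by

$$V_\alpha(x)V_\beta(0)\supset\lambda\,\frac{\epsilon_{\alpha\beta\mu\nu}x_\nu}{|x|^{7-\Delta}}J_\mu(0),\qquad \langle J_\mu(0)J_\nu(y)\rangle=N\frac{I_{\mu\nu}(y)}{|y|^{2\Delta}} .\tag{3.1}$$

Any three points can be mapped to $(x,0,\infty)$, and $\epsilon_{\alpha\beta\mu\nu}x_\nu$ is the only rank-three pseudotensor built from one vector. The three-point function therefore has a single structure. In the standard covariant form [15],

$$\langle V_\alpha(x)V_\beta(0)J_\mu(y)\rangle=\lambda N\,\frac{I_{\alpha\alpha'}(x)I_{\mu\mu'}(y)\,\epsilon_{\alpha'\beta\mu'\nu}Z_\nu/|Z|}{|x|^{6-\Delta}|y|^\Delta|x-y|^\Delta},\qquad Z=\frac{x}{x^2}-\frac{y}{y^2}.\tag{3.2}$$

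Its coefficient follows by comparing the limit $y\to\infty$ with eq. (3.1).

The forward matrix element requires the integral over $y$, a special case of the shadow transform [16]. It converges absolutely for $2<\Delta<4$ and has the form $j\,\epsilon_{\alpha\beta\mu\nu}x_\nu/|x|^{\Delta+3}$. Set $x^2=1$ and contract with $\epsilon_{\alpha\beta\mu\sigma}x_\sigma$. Using $|Z|=|x-y|/|y|$, we find

$$6j=2\lambda N\int d^4y\,\frac{y^2-3x\cdot y+2(x\cdot y)^2}{[y^2(x-y)^2]^{2+\eta}} .$$

Introduce a Feynman parameter $t$ and shift $y=y'+tx$. The numerator becomes $\frac32y'^2-3t(1-t)$, so

$$\begin{aligned}
j&=\pi^2\lambda N\,\frac{\Gamma(1+2\eta)-\Gamma(2+2\eta)}{\Gamma(2+\eta)^2}\int_0^1dt\,[t(1-t)]^{-\eta}\\
&=-2\pi^2\lambda N\,\eta\,\frac{\Gamma(1+2\eta)\Gamma(1-\eta)^2}{\Gamma(2+\eta)^2\Gamma(2-2\eta)} .
\end{aligned}\tag{3.3}$$

We now pass to momentum space using

$$\int d^4x\,\frac{e^{ikx}}{(x^2)^{r}}=\pi^24^{2-r}\frac{\Gamma(2-r)}{\Gamma(r)}(k^2)^{r-2}$$

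and its derivatives. The coefficient of $\epsilon_{\alpha\beta\mu\nu}k_\nu$ in the matrix element is

$$i\pi^4\lambda N\,4^{-\eta}\,\frac{\Gamma(1+2\eta)\Gamma(1-\eta)^3}{\Gamma(2+\eta)^2\Gamma(3+\eta)\Gamma(2-2\eta)}\,(k^2)^\eta .\tag{3.4}$$

A contact term could only add a constant to this, and such a constant is excluded. There is no gauge-invariant photon operator of dimension 3 with which $J_\mu$ could mix. The matrix element therefore obeys a homogeneous RG equation and must be a pure power $(k^2)^\eta$.

Similarly, the Wilson coefficient multiplying $\epsilon_{\alpha\beta\mu\nu}q_\nu/q^2$ is

$$2i\pi^2\lambda\,4^\eta\,\frac{\Gamma(1+\eta)}{\Gamma(2-\eta)}\,(q^2)^{-\eta}.\tag{3.5}$$

Finally, $I_{\mu\nu}/|y|^{2\Delta}$ equals $(1-1/\Delta)\delta_{\mu\nu}/|y|^{2\Delta}$ up to a longitudinal term. Hence $P^2d\Pi_T/dP^2$ is, up to a conventional sign,

$$\pi^2N\,4^{-1-2\eta}\,\frac{(2+2\eta)\Gamma(1-2\eta)}{(1+2\eta)\Gamma(4+2\eta)}\,(P^2)^{2\eta}.\tag{3.6}$$

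Dividing (3.4), (3.5) and (3.6) by their free-field limits gives $M$, $C_S$ and $D_S$. In particular, free fields have $|\lambda N|=N_c\,{\rm tr}\,e^2/\pi^6$, so the modulus of (3.4) tends to $N_c\,{\rm tr}\,e^2/2\pi^2$, the triangle anomaly. Eliminating $\lambda$ and $N$ gives our first result:

$$\boxed{M=f(\eta)\,C_S\,D_S\qquad(\beta=0)}\tag{3.7}$$

where

$$f(\eta)=\frac{2(1-\eta)(1+2\eta)^2(3+2\eta)}{3(1-2\eta)(1+\eta)^3(2+\eta)}\,\frac{\Gamma(1+2\eta)^2\,\Gamma(1-\eta)^4}{\Gamma(1-2\eta)^2\,\Gamma(1+\eta)^4}=1+\frac{13}{6}\eta+O(\eta^2).\tag{3.8}$$

For a conserved current, $\eta=0$ and $M=1$, and this takes the form of Crewther's relation $C_{NS}D_{NS}=1$.

### 3.2 Topological susceptibility

The Fourier transform of the two-point function (3.1) is proportional to $\delta_{\mu\nu}-2\frac{\Delta-2}{\Delta-1}p_\mu p_\nu/p^2$ [17]. Its longitudinal and transverse parts therefore satisfy $\Pi_L=\eta\,\Pi_T/(1+\eta)$.

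Let $\chi(P^2)$ be the two-point function of $\mathcal Q$. The anomaly equation gives $4n_f^2\chi=P^4\Pi_L$ up to contact terms, so eq. (3.7) becomes

$$M=\frac{48\pi^2n_f}{N_c}\,\frac{1+\eta}{\eta}\,f(\eta)\,C_S\,\Big[-P^2\frac{d}{dP^2}\frac{\chi(P^2)}{P^4}\Big]_{P^2=\mu^2}.\tag{3.9}$$

This is an analogue of the screening formula of refs. [1, 2] for a photon target in a conformal theory. It needs neither pole dominance nor an OZI approximation.

### 3.3 Away from the fixed point

Consider the series

$$Y(a,n_f)=\ln\frac{M}{c\,d\,f(\eta)}=C_Fn_f\big[y_2a^2+y_3(n_f)a^3+\dots\big],$$

where $y_2$ is independent of $n_f$ and $y_3$ is linear in it. By eq. (3.7) and the non-singlet Crewther relation, $Y$ vanishes at a fixed point.

The coefficients are polynomials in $n_f$, so we may choose $n_f$ to make $\beta_0=\varepsilon$ small and positive. There is then a Banks–Zaks fixed point [18] at $a_*=-\varepsilon/\beta_1+O(\varepsilon^2)$, with $\eta$ positive and of order $\varepsilon^2$. The $\varepsilon^2$ term of $Y(a_*)=0$ gives $y_2=0$. The $\varepsilon^3$ term shows that $y_3$ vanishes when $\beta_0=0$, so $y_3$ is a multiple of $\beta_0$. Therefore, for all $n_f$,

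$$m_2=c_2+d_2+\tfrac{13}{6}\eta_2,\qquad m_3=c_3+d_3+\tfrac{13}{6}\eta_3+\kappa\beta_0,\tag{3.10}$$

with $\kappa$ independent of $n_f$. The first equation gives

$$m_2=\tfrac13+8\zeta_3-31+13=8\zeta_3-\tfrac{53}{3},\tag{3.11}$$

in agreement with the diagrammatic result, eq. (4.25) of ref. [4]. The second gives

$$m_3=\big(-\tfrac{20819}{54}+\tfrac{1096}{9}\zeta_3+\tfrac{80}{3}\zeta_5\big)C_A+\big(\tfrac{349}{6}+104\zeta_3-160\zeta_5\big)C_F+\big(\tfrac{1285}{27}-\tfrac{64}{9}\zeta_3\big)n_f+\kappa\beta_0 .\tag{3.12}$$

To find $\kappa$, we need only the term of $m_3$ linear in $n_f$.

## 4. The sum rules at large $n_f$

### 4.1 Two-gluon exchange

Give the probe and target independent traceless charge matrices $e$ and $e'$. The coefficient of ${\rm tr}\,e^2\,{\rm tr}\,e'^2$ in the first moment is then proportional to $C_{NS}(s-1)/n_f$. At each order in $a$, its highest power of $n_f$ comes from two quark boxes, one for the probe and one for the target, joined by two chains of quark bubbles. As usual [19], each chain supplies a factor

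$$a_b(l^2)=\frac{a}{1+ba\,[\ln(l^2/\mu^2)-\frac53]},\qquad b=-\tfrac23n_f .$$

Let $T_{\alpha\beta\mu\nu}(k,l)$ be the Euclidean forward box, with indices $\alpha\beta$ on the legs of momentum $k$ and $\mu\nu$ on those of momentum $l$. Define the angular average

$$H(k^2,l^2)=\big\langle\epsilon_{\alpha\beta\rho\sigma}k_\sigma\,\epsilon_{\mu\nu\rho\tau}l_\tau\,T_{\alpha\beta\mu\nu}\big\rangle=h\,k^2\,w(k^2/l^2),\qquad w(0)=1 .\tag{4.1}$$

The symmetry of the box implies $w(1/z)=z\,w(z)$.

Apply the same projection to the full photon–photon amplitude. The average over the probe direction selects axial vector operators in the OPE, so at large $Q^2$ it isolates the first moment.

After averaging over its photon direction, each box is a pseudotensor built from $l$ alone. It must therefore equal $\epsilon_{\mu\nu\rho\tau}l_\tau H/6l^2$. The diagrams are thus proportional to $\int d^4l\,(l^2)^{-3}a_b^2\,H(Q^2,l^2)H(K^2,l^2)$, that is,

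$$s-1\simeq-6C_Fn_f\int_0^\infty\frac{dl^2}{l^2}\,a_b^2(l^2)\,w(l^2/Q^2)\,w(K^2/l^2).\tag{4.2}$$

Here $\simeq$ denotes equality of the leading large-$n_f$ terms at leading twist. The prefactor is fixed by the coefficient of $a^2\ln(Q^2/K^2)$, which is $-C_Fn_f\eta_2$.

Now use $a_b^2\,dl^2/l^2=-da_b/b$ and integrate by parts. Wherever one factor $w$ varies, the other equals 1 up to power corrections. Hence

$$s-1\simeq-9C_F\int_0^\infty dz\,[-w'(z)]\,\big[a_b(zQ^2)-a_b(K^2/z)\big].$$

Define $W(u)=\int_0^\infty dz\,z^{u-1}w(z)$ and $G(u)=uW(u)=-\int_0^\infty dz\,z^uw'(z)$. Expanding the two terms gives

$$\hat c\simeq1-9C_F\sum_{n\ge0}g_n^-b^na^{n+1},\qquad \hat M\simeq1+9C_F\sum_{n\ge0}g_n^+b^na^{n+1},\tag{4.3}$$

where

$$g_n^\pm=\frac{d^n}{du^n}\big[e^{5u/3}G(\pm u)\big]_{u=0}.$$

### 4.2 The light-by-light kernel

Set $k^2=1$, $L=l^2$ and $v=u(1-u)$, with $0<u<1$. Then $hW(u)$ is the projected box integrand, integrated with the measure $(d^4p/\pi^2)(d^4l/\pi^2)L^{-2-u}$. We drop factors common to the six diagrams, and write

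$$p_1=p,\quad p_2=p+l,\quad p_3=p+l+k,\quad p_4=p+k,\qquad D_i=p_i^2 .$$

The logarithmically divergent part of the summed integrand is totally symmetric in its indices, so the projection removes it. We may therefore take traces in four dimensions and regulate the scalar integrals dimensionally.

**Crossed diagrams.** The two crossed diagrams contribute equally, each with numerator ${\rm tr}[\gamma_\alpha\not p_1\gamma_\mu\not p_2\gamma_\beta\not p_3\gamma_\nu\not p_4]$. Expand the product of $\epsilon$ tensors. The two terms proportional to $k\cdot l$ cancel. The other four are related by reflections of the box, and under the integral their sum is $8\,{\rm tr}[\not p_1\not p_2\not l\not p_3\not k\not p_4]$. This trace is

$$\begin{aligned}\tfrac12{\rm tr}[\not p_1\not p_2\not l\not p_3\not k\not p_4]={}&-L(1+L)+L(D_1+D_2+D_4)+(1+L)D_1D_3\\&-LD_1D_2-D_1D_4+D_1D_2D_4-D_1^2D_3 .\end{aligned}\tag{4.4}$$

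After division by $D_1D_2D_3D_4$, there are three kinds of integral.

(i) The first term gives $-F(u)-F(1-u)$, where [20]

$$F(u)=\int\frac{d^4p\,d^4l}{\pi^4}\frac{L^{-1-u}}{D_1D_2D_3D_4}=8\sum_{n\ge1}\frac{(-1)^{n+1}n}{(n^2-u^2)^2}.$$

(ii) Each of the three triangles gives $1/v^2$. This follows from two applications of $\int(d^4l/\pi^2)\,L^{-1-u}/(p+l)^2=(p^2)^{-u}/v$.

(iii) The remaining terms are bubbles and tadpoles. Their $p$ integral is

$$L\ln L-(1+L-k\cdot l)\ln(k-l)^2$$

plus a multiple of $k\cdot l$, which averages to zero. The angular average is $-\ln L-1-1/(3L)$ for $L>1$ and $L(\ln L-1-L/3)$ for $L<1$. Integration with $dL\,L^{-1-u}$ gives $-1/v^2+1/v-1/(2+v)$.

The two crossed diagrams therefore contribute

$$32\Big[\frac2{v^2}+\frac1v-\frac1{2+v}-F(u)-F(1-u)\Big].\tag{4.5}$$

**Uncrossed diagrams.** The other four diagrams also contribute equally, each with integrand ${\rm tr}[\not p_1\gamma_\mu\not p_2\gamma_\nu\not p_1\gamma_\beta\not p_4\gamma_\alpha]/(D_1^2D_2D_4)$. We use

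$$\epsilon_{\mu\nu\rho\tau}l_\tau\gamma_\mu\not p_2\gamma_\nu=\pm2R_{\rho\lambda}\gamma_\lambda\gamma_5,\qquad R_{\rho\lambda}=p_{2\rho}l_\lambda-(l\cdot p_2)\delta_{\rho\lambda}.$$

The same identity applies to the $k$ pair, so the conventional sign drops out.

Averaged over the direction of $l$, the matrix $R/D_2$ has eigenvalue $r_\parallel$ along $p$ and $r_\perp$ in the three transverse directions. With $y=L/p^2$,

$$(r_\parallel,r_\perp)=\begin{cases}\big(-\frac34y+\frac14y^2,\ -\frac14y-\frac1{12}y^2\big),&y<1,\\[2pt] \big(-\frac34+\frac1{4y},\ -\frac34+\frac5{12y}\big),&y>1.\end{cases}$$

Their transforms $\tilde r(u)=\int_0^\infty dy\,y^{-1-u}r(y)$ are

$$\tilde r_\parallel=-\frac{3}{2v(2+v)},\qquad \tilde r_\perp=\frac{u-\frac32}{v(2+v)} .$$

The averaged integrand is $-16(r_\parallel r_\parallel'-3r_\perp r_\perp')/D_1$, where primes refer to the $k$ pair. Each diagram thus gives

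$$-16\big[\tilde r_\parallel(u)\tilde r_\parallel(1-u)-3\tilde r_\perp(u)\tilde r_\perp(1-u)\big]=\frac{48}{v(2+v)^2}.\tag{4.6}$$

**The sum.** The series for $F$ implies

$$F(u)=6\zeta_3+15\zeta_5u^2+\dots,\qquad (1-u)F(1-u)=uF(u)+\frac2{u^2}-\frac2{(1-u)^2}.$$

In the sum of (4.5) and four times (4.6), the double pole at $u=0$ cancels. The simple pole fixes $h=144$. We obtain

$$\boxed{W(u)=\frac29\Big[\frac2{v^2}+\frac1v-\frac1{2+v}+\frac6{v(2+v)^2}-F(u)-F(1-u)\Big]}\tag{4.7}$$

With eq. (4.3), this determines the leading large-$n_f$ singlet terms of both sum rules to all orders.

### 4.3 Expansion coefficients

Expanding eq. (4.7),

$$G(u)=1+\big(\tfrac{13}{9}-\tfrac43\zeta_3\big)u+\big(\tfrac{127}{36}-\tfrac43\zeta_3\big)u^2+\big(\tfrac92-\tfrac43\zeta_3-\tfrac{10}{3}\zeta_5\big)u^3+\dots$$

For the coefficient in the $g_1^p$ sum rule, with $N_c=3$, this gives

$$\hat c\simeq1-3\bar\alpha+\big(\tfrac19+\tfrac23\zeta_3\big)n_f\bar\alpha^2-\big(\tfrac{271}{648}+\tfrac4{27}\zeta_3\big)n_f^2\bar\alpha^3+\big(\tfrac{47}{3888}+\tfrac{13}{162}\zeta_3+\tfrac5{18}\zeta_5\big)n_f^3\bar\alpha^4+\dots\tag{4.8}$$

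The terms through $\bar\alpha^3$ agree with the large-$n_f$ limit of eq. (19) of ref. [5], which tests the kernel to the order we need. The higher terms go beyond that calculation.

For the photon, $g_1^+=\frac{28}{9}-\frac43\zeta_3$ and $g_2^+=\frac{791}{54}-\frac{64}{9}\zeta_3$. Eq. (2.3) gives

$$E\simeq1-9C_F\big(a+\tfrac16ba^2-\tfrac{13}{12}b^2a^3+\dots\big).$$

Hence

$$M=\hat ME\simeq1+C_Fn_f\big(8\zeta_3-\tfrac{53}{3}\big)a^2+C_Fn_f^2\big(\tfrac{1699}{27}-\tfrac{256}{9}\zeta_3\big)a^3+\dots\tag{4.9}$$

The $a^2$ term reproduces eq. (3.11), this time without using conformal symmetry.

## 5. The sum rule for $g_1^\gamma$ at order $\alpha\alpha_s^3$

### 5.1 The four-loop matrix element

Comparing the $n_f$ terms of eqs. (3.12) and (4.9) gives $\kappa=32\zeta_3-23$. This completes our main result:

$$\boxed{\begin{aligned}M=1&+C_Fn_f\Big(8\zeta_3-\frac{53}{3}\Big)a^2+C_Fn_f\Big[\Big(-\frac{25373}{54}+\frac{2152}{9}\zeta_3+\frac{80}{3}\zeta_5\Big)C_A\\&+\Big(\frac{349}{6}+104\zeta_3-160\zeta_5\Big)C_F+\Big(\frac{1699}{27}-\frac{256}{9}\zeta_3\Big)n_f\Big]a^3+O(a^4)\end{aligned}}\tag{5.1}$$

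For three colours, the new term is

$$\Big[\Big(-\frac{23977}{864}+\frac{107}{6}\zeta_3-\frac{25}{9}\zeta_5\Big)n_f+\Big(\frac{1699}{1296}-\frac{16}{27}\zeta_3\Big)n_f^2\Big]\bar\alpha^3 .$$

We have not compared this with a direct four-loop calculation.

The restriction ${\rm tr}\,e=0$ can now be lifted. A factor ${\rm tr}\,e$ requires a quark loop whose only external vertex is one photon, and such a loop emits at least three gluons. There are three cases.

- In the Wilson coefficients, these diagrams cancel at order $a^3$ [5, 12].
- In the matrix elements, diagrams with the axial current and the other photon on a common loop are the same for singlet and non-singlet currents. They sum to zero by the Adler–Bardeen theorem.
- Diagrams with all three currents on separate loops begin at order $a^4$ or higher.

Eqs. (2.2), (2.3) and (5.1) therefore give the sum rule through order $\alpha\alpha_s^3$ for arbitrary quark charges.

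### 5.2 Phenomenology

With the three-loop $\beta$ function and $N_c=3$, the RG-invariant target factor is

$$\hat M=\begin{cases}1-0.66667\,\bar\alpha-2.78107\,\bar\alpha^2-19.176\,\bar\alpha^3,&n_f=3,\\ 1-0.96000\,\bar\alpha-3.73674\,\bar\alpha^2-21.007\,\bar\alpha^3,&n_f=4,\\ 1-1.30435\,\bar\alpha-4.70665\,\bar\alpha^2-19.997\,\bar\alpha^3,&n_f=5.\end{cases}\tag{5.2}$$

The first two orders reproduce the coefficients $c_{1P}$ and $c_{2P}$ in Table 1 of ref. [4]. For three flavours, taking $C_{NS}$ and $\hat C_S$ from ref. [5], the full sum rule is

$$\begin{aligned}\int_0^1dx\,g_1^\gamma=\frac{2\alpha}{3\pi}\Big[1&-\frac59\bar\alpha_Q-\frac49\bar\alpha_K-1.561\,\bar\alpha_Q^2+0.148\,\bar\alpha_Q\bar\alpha_K-1.854\,\bar\alpha_K^2\\&-9.703\,\bar\alpha_Q^3+0.244\,\bar\alpha_Q^2\bar\alpha_K+0.618\,\bar\alpha_Q\bar\alpha_K^2-12.784\,\bar\alpha_K^3+O(\bar\alpha^4)\Big].\end{aligned}\tag{5.3}$$

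For comparison with ref. [4], we use its values $\alpha_s=0.4996,\ 0.3211,\ 0.2048,\ 0.1762$ at $1,\ 3,\ 30,\ 100\ {\rm GeV}^2$. The corrections relative to the leading term are:

| $Q^2$ (GeV²) | $K^2$ (GeV²) | $O(\alpha_s)$ | $O(\alpha_s^2)$ | $O(\alpha_s^3)$ |
|---|---|---|---|---|
| 100 | 3 | −7.7% | −2.3% | −1.5% |
| 30 | 3 | −8.2% | −2.5% | −1.6% |
| 30 | 1 | −10.7% | −5.2% | −5.3% |

The third-order correction strengthens the screening and is dominated by the new matrix element. At $K^2=3\ {\rm GeV}^2$ it is nearly two thirds of the second-order term. At $K^2=1\ {\rm GeV}^2$ the terms have stopped decreasing, so the fixed-order series is no longer a precise guide there.

Eq. (5.3) omits power corrections in $1/K^2$, which include the off-shell radiative couplings of the pseudoscalar mesons discussed in ref. [1]. Extracting those couplings from a measurement at $K^2$ of a few GeV² with percent accuracy requires the perturbative term derived here.
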